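\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title[Approximation and extendability of convex functions]{Polynomial approximation and extendability\\ of convex functions on convex bodies}
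\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be a convex body and $f$ a continuous convex function on $K$. We prove the second-order Jackson inequality for convex approximation: some convex polynomial of degree at most $n$ differs from $f$ by at most $C_d\,\omega_2(f,\diam K/n)$. The polynomial can be taken convex on all of $\R^d$. Shvedov proved the corresponding first-order inequality in 1981. The obstacle to the second order is that, for $d\ge2$, convex extension does not preserve smoothness. We determine the exact loss for every convex body and every modulus of continuity of the gradient. For Lipschitz and H\"older gradients it is one logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a \emph{convex body}, by which we mean a compact convex set with nonempty interior, and let $f\colon K\to\R$ be continuous and convex. Denote by $E_n^{\rm c}(f)$ the uniform distance on $K$ from $f$ to the polynomials of total degree at most $n$ that are convex on $K$. The $k$-th \emph{modulus of smoothness} of $f$ is
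$$
\omega_k(f,t)=\sup\Bigl\{\Bigl|\sum_{j=0}^k(-1)^j\binom kj f(x+ju)\Bigr|:\ |u|\le t,\ \ x,\,x+ku\in K\Bigr\}.
$$
A basic question of shape-preserving approximation (see \cite{Gal,KLPS}) is whether Jackson's inequality survives the convexity constraint, that is, whether
\begin{equation}\label{E:J}
E_n^{\rm c}(f)\le C\,\omega_k\Bigl(f,\frac{\diam K}{n}\Bigr),\qquad n\ge k,
\end{equation}
with $C$ independent of $f$ and $n$. The classical answers are the following.

\begin{theorem}\label{T:old}
\
\begin{enumerate}[(a)]
\item For $d=1$, inequality \eqref{E:J} holds with $k=2$ \emph{(Shvedov \cite{Sh1})} and with $k=3$ \emph{(Hu, Leviatan and Yu \cite{HLY}; Kopotun \cite{Kop})}. It fails with $k=4$ \emph{(\cite{Sh1})}.
\item For every $d$, inequality \eqref{E:J} holds with $k=1$ \emph{(Shvedov \cite{Sh2})}.
\end{enumerate}
\end{theorem}

Shvedov's two papers of 1981 leave the \emph{open problem} of whether \eqref{E:J} holds with $k=2$ in several variables. We know of no earlier solution, even for the weaker assertion that $E_n^{\rm c}(f)=O(n^{-2})$ whenever $f$ has a Lipschitz gradient on a general convex body. Our main result, Theorem~\ref{T:main}, answers the problem affirmatively. The constant depends only on $d$, and the polynomials are convex on the whole space. We do not decide the case $k=3$.

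The first order is accessible because a Lipschitz convex function has a Lipschitz convex extension to $\R^d$, which can be convolved with a nonnegative kernel. The same standard argument reaches the second order if $f$ happens to have an equally smooth convex extension. Whether it always has one is also a question of interest in optimization. Answering de Klerk, Glineur and Taylor \cite{KGT}, Drori \cite{Drori} showed on a half-plane that the Lipschitz constant of $\nabla f$ cannot always be kept unchanged. His example does not exclude an extension with a larger constant.

Our starting point is an idea of De Bernardi and Vesel\'y \cite{DV}. They proved that every convex body of dimension at least two carries a Lipschitz quasiconvex function with no Lipschitz quasiconvex extension. Their level sets have flat pieces that run close to the boundary. Any extension must respect the entire hyperplanes spanned by these pieces, and the hyperplanes come too close to other level sets just outside the body. We apply this mechanism to the level sets of $\nabla f$. Each scale of such grazing hyperplanes costs a fixed amount, and we show that no convex function does worse. As a result, if $\nabla f$ has modulus of continuity $\omega$, the best modulus that can be guaranteed for the gradient of a convex extension is
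\begin{equation}\label{E:sharp}
\omega^\#(t)=\inf_{k\in\N}\,k\,\omega\bigl(t^{1-1/k}\bigr),
\end{equation}
for every convex body in dimension $d\ge2$. For $\omega(t)=t$ this is comparable to $t\log(1/t)$.

So extension followed by convolution loses a logarithm. We recover it by averaging over sets that become thin in the normal directions near $\partial K$, where polynomials have a finer resolution. The geometry behind this is that of Dubiner's metric \cite{Dub,DP}. Variable averaging destroys convexity, and the main task is to repair it by adding a \emph{bounded} convex function. The construction draws on the Steiner point formula (see \cite{Schn}), Pr\'ekopa's theorem \cite{Pre}, the universal barrier of Nesterov and Nemirovskii \cite{NN}, and the control functions of Vesel\'y and Zaj\'\i\v cek \cite{VZ}.

Here is the plan of the paper. Section~2 lists the known facts that we use. Section~3 contains the negative result on extension (Theorem~\ref{T:neg}), and Section~4 the matching positive estimates. In Section~5 we construct the vector fields along which we average, and in Section~6 we prove the Jackson inequality. Section~7 collects the resulting characterizations of extendability.

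\section{Preliminaries}

From now on $d\ge2$ and $\N=\{1,2,\dots\}$. We write $B$ for the closed Euclidean unit ball, $\Sph$ for the unit sphere, and $h_K(\xi)=\max_{x\in K}\ip{\xi}{x}$. Integrals over $B$ and $\Sph$ refer to the uniform probability measures. The derivative in $x$ along a vector $v$ is denoted by $\partial_v$.

The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line. Constants $C_j$, $C_\alpha$ may also depend on the subscript. ``Large $n$'' means $n\ge n_0(d)$. A quantity is \emph{negligible} if its absolute value is at most $C_jn^{-j}$ for every $j$.

By John's theorem (see \cite{Schn}), every convex body has an affine image satisfying
\begin{equation}\label{E:John}
B\subset K\subset dB,
\end{equation}
and every origin-symmetric convex body lies between $\mathcal E$ and $\sqrt d\,\mathcal E$ for some centered ellipsoid $\mathcal E$. Recall also that $\omega_2(f,\lambda t)\le(1+\lambda)^2\omega_2(f,t)$ for $\lambda>0$.

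\begin{fact}[Pr\'ekopa \cite{Pre}]\label{F:Pre}
If $\phi(x,w)$ is jointly convex for $x$ in a convex set and $w\in B$, then $x\mapsto\log\int_Be^{-\phi(x,w)}\,dw$ is concave.
\end{fact}

\begin{fact}[see \cite{Timan} for (a) and (c), \cite{Wil} for (b)]\label{F:poly}
\
\begin{enumerate}[(a)]
\item A smooth function $\phi$ on $[-2d,2d]^d$ is within $C_jn^{-j}\max_{|\alpha|\le j}\|\partial^\alpha\phi\|_\infty$ of a polynomial of degree at most $n$.
\item If a convex body $K$ contains $B$ and $\deg P\le N$, then $\max_K|\nabla P|\le2N^2\max_K|P|$.
\item If $P$ is a polynomial in one variable and $\deg P\le N$, then $|P(t)|\le T_N(t)\max_{[-1,1]}|P|$ for $t\ge1$. Here $T_N$ is the Chebyshev polynomial. It satisfies $T_{kN}=T_N\circ T_k$ and, for $t\ge0$,
$$
T_N(1+t)\ge1+N^2t,\qquad T_N(1+2t)\ge\tfrac12(1+2\sqrt t)^N.
$$
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A continuous function $f$ on a convex set with nonempty interior is of \emph{class $C^{1,\omega}$} if it is differentiable in the interior and
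$$
[f]_\omega:=\sup_{x\ne y}\frac{|\nabla f(x)-\nabla f(y)|}{\omega(|x-y|)}<\infty .
$$
The gradient is extended to boundary points by continuity.
\end{definition}

Every modulus satisfies $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. In particular, the class $C^{1,\omega}$ is invariant under affine changes of variables. The function $\omega^\#$ of \eqref{E:sharp}, with $\omega^\#(0)=0$, is again a modulus. Indeed, it is an infimum of concave nondecreasing functions, it equals $\omega(1)$ for $t\ge1$, and
\begin{equation}\label{E:between}
\omega(t)\le\omega^\#(t)\le2\omega(\sqrt t)\qquad(0\le t\le1).
\end{equation}

\begin{fact}[Azagra, Le Gruyer and Mudarra \cite{ALM}]\label{F:ALM}
Let $\sigma$ be an unbounded modulus. Let $f$ be a $C^1$ function on $K$, with tangent affine functions $\ell_x$ $(x\in K)$. Suppose that, for some $M>0$,
$$
\ell_x(z)-\ell_y(z)\le M\int_0^{|z-y|}\sigma(t)\,dt\qquad(x,y\in K,\ z\in\R^d).
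$$
Then $f$ has a convex extension to $\R^d$ of class $C^{1,\sigma}$.
\end{fact}

Maximizing over $z$ turns this hypothesis into the condition $(CW^{1,\sigma})$ of \cite{ALM}. Note that $\int_0^r\sigma\ge r\sigma(r)/2$ by concavity.

\section{Nonexistence of equally smooth convex extensions}

We begin with a function whose gradient is constant on the hyperplanes of a pencil. The axis of the pencil lies just outside the half-space $\Pi=\{x\in\R^d:x_2\ge0\}$.

\begin{lemma}\label{L:pencil}
Let $\omega$ be a modulus, $0<r\le1/e$ and $\Lambda=\log(1/r)$. The convex function
$$
f_r(x)=\frac{\omega^\#(r)}{\Lambda}\int_{r^{1/3}}^1(\theta x_1-x_2-r)_+\,\frac{d\theta}{\theta}
$$
satisfies $[f_r]_\omega\le16$ on $\Pi$.
\end{lemma}

\begin{proof}
For $x\in\Pi$ put $m(x)=\max\{1,x_1/(x_2+r)\}$ and $Q(x)=\min\{\log m(x),\Lambda/3\}$. The function $Q$ is quasiconvex with flat level sets, like the functions in \cite{DV}, and
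$$
\nabla f_r(x)=\frac{\omega^\#(r)}{\Lambda}\int_{e^{-Q(x)}}^1(\theta e_1-e_2)\,\frac{d\theta}{\theta}.
$$
Let $x,x'\in\Pi$ and $t=|x-x'|>0$. Then
$$
x_1'\le m(x)(x_2+r)+t\le m(x)(x_2'+r+2t),
$$
so $m(x')\le(1+2t/r)\,m(x)$. The same holds with $x$ and $x'$ interchanged. Hence
$$
|\nabla f_r(x)-\nabla f_r(x')|\le\sqrt2\,\frac{\omega^\#(r)}{\Lambda}\,\min\{\log(1+2t/r),\Lambda\}.
$$

If $t\ge1$, it suffices to note that $\omega^\#(r)\le\omega(1)\le\omega(t)$.

If $er\le t\le1$, put $\mu=\log(t/r)\in[1,\Lambda]$ and $k=\lceil\Lambda/\mu\rceil\le2\Lambda/\mu$. Then $r^{1-1/k}\le t$, and so
\begin{equation}\label{E:mu}
\omega^\#(r)\le2\Lambda\,\omega(t)/\mu .
\end{equation}
Since $\log(1+2e^\mu)\le2\mu$, the gradients differ by at most $4\sqrt2\,\omega(t)$.

If $t<er$, then \eqref{E:mu} at the point $er$ gives $\omega^\#(r)\le2\Lambda\omega(er)\le2e\Lambda(r/t)\omega(t)$. Since $\log(1+2t/r)\le2t/r$, the gradients differ by at most $4e\sqrt2\,\omega(t)\le16\,\omega(t)$.
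\end{proof}

\begin{theorem}\label{T:neg}
Let $K\subset\R^d$ be any convex body. Let $\omega,\sigma$ be moduli with $\limsup_{t\to0}\omega^\#(t)/\sigma(t)=\infty$. Then some convex function of class $C^{1,\omega}$ on $K$ has no convex extension of class $C^{1,\sigma}$ to any convex neighborhood of $K$.
\end{theorem}

\begin{proof}
Take a ball in $K$ that touches $\partial K$. After a rigid motion, a point of contact is $0$ and $K\subset\Pi$. There is then $\gamma>0$ such that $te_1+\gamma t^2e_2\in\operatorname{int}K$ for all small $t>0$. Choose $r_j\searrow0$, with $r_1\le1/e$, such that
$$
\omega^\#(r_j)\ge4^j\sigma(r_j),\qquad\sqrt{r_{j+1}}<r_j,\qquad r_j^{5/6}>(\gamma+1)r_j,
$$
and such that the points $x^j=\sqrt{r_j}\,e_1+\gamma r_je_2$ are interior to $K$. Put
$$
f=\sum_{j\ge1}2^{-j}f_{r_j},\qquad z^j=-2r_je_2 .
$$
Each summand vanishes near $0$. By Lemma~\ref{L:pencil}, the series converges in $C^1(K)$ to a convex function with $[f]_\omega\le16$, $f(0)=0$ and $\nabla f(0)=0$.

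The tangent affine function of $f_{r_i}$ at $x^j$ is obtained by dropping the positive part and integrating only over those $\theta$ for which $\theta\sqrt{r_j}-\gamma r_j-r_i>0$. Let us evaluate it at $z^j$. For $i<j$ there is no such $\theta$, so the value is $0$. For $i>j$ the value is nonnegative, because $2r_j-r_i>0$. For $i=j$ every $\theta\in[r_j^{1/3},1]$ qualifies, and the value is $r_j\omega^\#(r_j)/3$.

A convex extension $F$ of $f$ dominates the tangent function of $f$ at $x^j$ on its whole domain. Thus, for all $j$ from some index on,
\begin{equation}\label{E:forced}
F(z^j)\ge2^{-j}r_j\,\omega^\#(r_j)/3\ge2^jr_j\,\sigma(r_j)/3 .
\end{equation}
If $F$ were of class $C^{1,\sigma}$, we would have $F(z^j)\le4[F]_\sigma\,r_j\sigma(r_j)$, contradicting \eqref{E:forced}.
\end{proof}

\begin{remark}
Take $\omega(t)=\sigma(t)=t$. Then $\omega_2(f,t)=O(t^2)$. Since $f(-z^j)=f(0)=0$ for large $j$, \eqref{E:forced} shows that no convex extension to a neighborhood of $K$ satisfies $\omega_2(F,t)=O(t^2)$.
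\end{remark}

\section{An extension method}

In Sections~4 and~5 we assume \eqref{E:John}. In \cite{DV}, a convex set is extended by intersecting its supporting half-spaces. For an epigraph this is the familiar supremum of supporting affine functions. The next lemma bounds the amount by which one scale can raise that supremum outside $K$.

\begin{lemma}\label{L:step}
Let $y,b\in K$, $q\ge2$ and $a=y+(b-y)/q$. Let $\ell_a,\ell_b$ be affine minorants of a function $f\colon K\to\R$. If $0<r\le1/q$ and $|z-y|\le r$, then there are $a',b'\in K$ with $|a'-a|\le2dr$ and $|b'-b|\le qdr$ such that
$$
\ell_b(z)-\ell_a(z)\le2\,(f-\ell_a)(a')+\frac2q\,(f-\ell_b)(b').
$$
\end{lemma}

\begin{proof}
Put $b'=(1-qr)b\in K$ and $a'=(1-\frac1q)z+\frac1qb'$. Then
$$
a'=\Bigl(1-\frac1q\Bigr)y+\Bigl(\frac1q-r\Bigr)b+r\cdot\Bigl(1-\frac1q\Bigr)\frac{z-y}{r}
$$
is a convex combination of $y$, $b$ and a point of $B$, so $a'\in K$. The distance estimates follow from $|b|\le d$. Since $A=\ell_b-\ell_a$ is affine,
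\[
\Bigl(1-\frac1q\Bigr)A(z)=A(a')-\frac1qA(b')\le(f-\ell_a)(a')+\frac1q(f-\ell_b)(b').\qedhere
\]
\end{proof}

\begin{theorem}\label{T:pos}
Every convex function of class $C^{1,\omega}$ on $K$ has a convex extension to $\R^d$ that is of class $C^{1,\omega^\#}$ on every ball.
\end{theorem}

\begin{proof}
Let $[f]_\omega\le1$, and let $\ell_x$ be the tangent function at $x$. Then $0\le(f-\ell_x)(x')\le|x'-x|\,\omega(|x'-x|)$ for $x,x'\in K$. Fix $x,y\in K$ and $z\in\R^d$ with $r=|z-y|>0$. Since $\ell_x(y)\le\ell_y(y)$,
\begin{equation}\label{E:trivial}
\ell_x(z)-\ell_y(z)\le r\,\omega(|x-y|)\le2d\,r\,\omega(1).
\end{equation}

Suppose that $r\le1$. Fix $k\in\N$ and put $q=2d\,r^{-1/k}$. We claim that
$$
\ell_x(z)-\ell_y(z)\le Ck\,r\,\omega(qr).
$$
If $qr>1$, this follows from \eqref{E:trivial}. Otherwise put $x_j=y+q^{-j}(x-y)$ for $0\le j\le k$. Lemma~\ref{L:step} gives $\ell_{x_j}(z)-\ell_{x_{j+1}}(z)\le Cr\omega(qr)$ for $j<k$. Moreover $|x_k-y|\le r$, so $\ell_{x_k}(z)-\ell_y(z)\le r\omega(r)$ by \eqref{E:trivial}. Adding these inequalities proves the claim.

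Now use $\omega(qr)\le2d\,\omega(r^{1-1/k})$ and take the infimum over $k$. This gives $\ell_x(z)-\ell_y(z)\le Cr\omega^\#(r)$. For $r>1$ the same bound is \eqref{E:trivial}. Apply Fact~\ref{F:ALM} with $\sigma(t)=\omega^\#(t)+t$, which is comparable to $\omega^\#$ on bounded intervals.
\end{proof}

For the Jackson inequality we need a version of this argument at a single scale, without differentiability. It says that nothing is lost in a collar of width $1/(n\log n)$.

\begin{proposition}\label{P:ext}
Let $n$ be large. Let $f$ be continuous and convex on $K$, with $f\ge f(0)=0$ and $\omega_2(f,1/n)\le1$. Then there is a convex $F\in C^\infty(\R^d)$, with bounded second derivatives, such that:
\begin{enumerate}[(a)]
\item $|F-f|\le C$ on $K$, and $|\nabla F|\le Cn^3$ on $\R^d$;
\item for each $x$ with $\dist(x,K)\le1/n$ there is an affine function $\ell\le F$ with
$$
F(z)-\ell(z)\le C(1+n|z-x|)^2\quad\text{whenever}\quad\dist(z,K)\le\frac1{n\log n}.
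$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K'=(1-\frac1n)K$, so that $K'+\frac1nB\subset K$. For each $a\in K'$ fix an affine minorant $\ell_a$ of $f$ with $\ell_a(a)=f(a)$, taking $\ell_0=0$. Then
\begin{equation}\label{E:flat}
0\le f(z)-\ell_a(z)\le(1+n|z-a|)^2\qquad(z\in K).
\end{equation}
Indeed, for $z\ne a$ put $k=\lceil n|z-a|\rceil$ and $t_j=(f-\ell_a)(a+\frac jk(z-a))$ for $-1\le j\le k$. We have $t_{-1}\ge0=t_0$, and the second differences of $(t_j)$ are at most $1$. So $t_j-t_{j-1}\le j$ and $t_k\le k^2$. This argument is valid for every $n\ge1$.

For $a,b\in K'$, the function $\ell_b-\ell_a$ is nonnegative at $b$. By \eqref{E:flat}, it is at most $(2+n|a-b|)^2$ on $b+\frac1nB$. Therefore
\begin{equation}\label{E:grad}
|\nabla\ell_b-\nabla\ell_a|\le n(2+n|a-b|)^2 .
\end{equation}
It follows that $\widetilde F=\sup_{a\in K'}\ell_a$ is a $Cn^3$-Lipschitz convex function on $\R^d$. By \eqref{E:flat}, $f-C\le\widetilde F\le f$ on $K$.

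Next we show that
\begin{equation}\label{E:log}
\widetilde F(z)-\ell_y(z)\le C\log n\qquad\Bigl(y\in K',\ |z-y|\le\frac{d+1}{n}\Bigr).
\end{equation}
Given $b\in K'$, put $b_j=y+2^{-j}(b-y)\in K'$ for $0\le j\le k:=\lceil\log_2(2dn)\rceil$. Lemma~\ref{L:step} with $q=2$ and $r=(d+1)/n$, together with \eqref{E:flat}, gives $\ell_{b_j}(z)-\ell_{b_{j+1}}(z)\le C$. Since $|b_k-y|\le1/n$ and $\ell_{b_k}(y)\le\ell_y(y)$, \eqref{E:grad} gives $\ell_{b_k}(z)-\ell_y(z)\le C$. Summing and taking the supremum over $b$ yields \eqref{E:log}.

Now let $\dist(z,K)\le1/(n\log n)$, and let $z_0$ be the point of $K$ nearest to $z$. Put $y=(1-\frac1n)z_0$ and $z_1=z_0+(z-z_0)\log n$. The convex function $\widetilde F-\ell_y$ is at most $C$ at $z_0$ by \eqref{E:flat}, and at most $C\log n$ at $z_1$ by \eqref{E:log}. As $z=z_0+(z_1-z_0)/\log n$, we get $(\widetilde F-\ell_y)(z)\le C$.

Given $x$ as in (b), choose $a\in K'$ with $|a-x|\le C/n$ and put $\ell=\ell_a$. By \eqref{E:flat} and \eqref{E:grad},
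$$
(\ell_y-\ell_a)(z)\le(f-\ell_a)(y)+|z-y|\,|\nabla\ell_y-\nabla\ell_a|\le C(1+n|z-x|)^2 .
$$
Thus $\widetilde F$ satisfies (a) and (b). Finally, let $F$ be the convolution of $\widetilde F$ with an even nonnegative mollifier whose support is so small that $\widetilde F\le F\le\widetilde F+1$.
\end{proof}

\section{Vector fields adapted to a convex body}

Throughout this section $n$ is large. The objects constructed here depend on $K$ and $n$, but not on the function to be approximated.

\begin{notation}
Put $\delta=n^{-1/2}$, $p=\lceil\log n\rceil$ and
$$
K_1=K+n^{-3/2}B,\qquad K_2=K+2n^{-3/2}B,\qquad\Omega=K+\delta B.
$$
For $\xi\in\Sph$ define the affine function
$$
s_\xi(x)=h_K(\xi)-\ip{\xi}{x}+2\delta .
$$
On $\Omega$ we have $\delta\le s_\xi\le3d$. Fix a $\delta$-net $\Xi\subset\Sph$ with at most $(3/\delta)^d\le n^d$ points, and put
$$
V(x,u)=\sum_{\xi\in\Xi}\Bigl(\frac{\ip{\xi}{u}^2}{s_\xi(x)}\Bigr)^p\qquad(x\in\Omega,\ u\in\R^d).
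$$
This function is jointly convex, since $a^2/s$ is a convex function of $(a,s)$ for $s>0$. To each $x\in\Omega$ we attach three norms:
$$
\|u\|_x=V(x,u)^{\frac1{2p}},\qquad M_x(u)=|u|+n^{-1/16}\|u\|_x,\qquad N_x(u)=\max_{\xi\in\Sph}\frac{|\ip{\xi}{u}|}{s_\xi(x)}.
$$
\end{notation}

Since $(\#\Xi)^{1/(2p)}\le e^{d/2}$, we have
\begin{equation}\label{E:norm}
\max_{\xi\in\Xi}\frac{|\ip{\xi}{u}|}{\sqrt{s_\xi(x)}}\le\|u\|_x\le C\max_{\xi\in\Xi}\frac{|\ip{\xi}{u}|}{\sqrt{s_\xi(x)}},
\end{equation}
and consequently
\begin{equation}\label{E:eucl}
c|u|\le\|u\|_x\le Cn^{1/4}|u| .
\end{equation}

\begin{lemma}\label{L:collar}
If $x\in K_2$ and $\|w\|_x\le n^{1/8}$, then $\dist(x+w/n,K)\le1/(n\log n)$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sph$, and choose $\xi'\in\Xi$ within $\delta$ of it. Then $s_{\xi'}(x)\le s_\xi(x)+C\delta\le Cs_\xi(x)$. By \eqref{E:norm} and \eqref{E:eucl},
$$
|\ip{\xi}{w}|\le|\ip{\xi'}{w}|+\delta|w|\le C\sqrt{s_\xi(x)}\,\|w\|_x .
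$$
Put $t=h_K(\xi)-\ip{\xi}{x}\ge-2n^{-3/2}$. Then
$$
\ip{\xi}{x+w/n}-h_K(\xi)\le-t+Cn^{-7/8}\sqrt{t+2\delta}.
$$
The right-hand side is negative if $t\ge\delta$, and at most $Cn^{-9/8}$ if $t\le\delta$. Since $\xi$ is arbitrary, the distance is at most $Cn^{-9/8}$.
\end{proof}

The next function is, up to an additive constant, the universal barrier \cite{NN} of $K+2\delta B$. We prove the properties that we need.

\begin{lemma}\label{L:barrier}
On $\Omega$, the function $\Phi(x)=\log\int_\Sph s_\xi(x)^{-d}\,d\xi$ satisfies
$$
|\Phi|\le C\log n,\qquad|\partial_v^j\Phi|\le C_jN_x(v)^j\quad(j\ge1),\qquad\partial_v^2\Phi\ge c\,N_x(v)^2 .
$$
\end{lemma}

\begin{proof}
The first bound follows from $\delta\le s_\xi\le3d$, and the second from $|\partial_v^js_\xi^{-d}|\le C_jN_x(v)^js_\xi^{-d}$.

For the third, let $D$ be the polar body of $K+2\delta B-x$. Its radial function is $\xi\mapsto1/s_\xi(x)$, so $N_x(v)=\max_{y\in D}|\ip yv|$. Direct differentiation, the Cauchy--Schwarz inequality and polar coordinates give
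$$
\partial_v^2\Phi\ge d\,\frac{\int_\Sph\ip{\xi}{v}^2s_\xi^{-d-2}\,d\xi}{\int_\Sph s_\xi^{-d}\,d\xi}=\frac{d+2}{\operatorname{vol}D}\int_D\ip yv^2\,dy .
$$
Let $y_0\in D$ maximize $|\ip yv|$. Then $|\ip yv|\ge N_x(v)/2$ on the set $\frac34y_0+\frac14D\subset D$, whose volume is $4^{-d}\operatorname{vol}D$.
\end{proof}

\begin{proposition}\label{P:fields}
There exist smooth vector fields $u_m\colon\Omega\to\R^d$ $(m\in I)$, with $\#I\le C\log n$, and a smooth function $\psi\colon\Omega\to\R$, such that for all $x\in\Omega$:
\begin{enumerate}[(a)]
\item $\sum_mM_x(u_m(x))\le C$ and $|\psi(x)|\le C$;
\item $\sum_mM_x(\partial_v^2u_m(x))\le\partial_v^2\psi(x)$ for every $v\in\R^d$;
\item $|\partial^\alpha u_m(x)|+|\partial^\alpha\psi(x)|\le C_\alpha(n^{1/2}\log^2n)^{|\alpha|}$ for every multi-index $\alpha$;
\item if $|\ip{\eta}{u_m(x)}|\le n$ for all $m$, then $\eta=\sum_{j=0}^d\lambda_j\xi_j$ with $\xi_j\in\Xi$ and $|\lambda_j|\sqrt{s_{\xi_j}(x)}\le Cn$. In particular, $|\eta|\le Cn^{5/4}$.
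\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the set of numbers $2^{-k}$ $(k=0,1,\dots)$ that exceed $1/(2n)$. Put $\beta=100(1+d\log(2n))$. For $r\in\mathcal R$, $x\in\Omega$ and $y\in2B$, define
$$
H_r(x,y)=\frac1\beta\log\int_Be^{\beta\ip yw-V(x,rw)}\,dw .
$$
This is a smooth substitute for the support function of $\{w\in B:\|rw\|_x\le1\}$. It is convex in $y$, and it is concave in $x$ by Fact~\ref{F:Pre}. Write $\EE$ for the mean with respect to the probability measure on $B$ proportional to the integrand, and abbreviate $V=V(x,rw)$. Then $\nabla_yH_r=\EE w\in B$.

\medskip
\noindent\textbf{\em Claim 1.} If $w_0\in B$ and $\|rw_0\|_x\le1$, then
$$
\tfrac12\ip{y}{w_0}-\tfrac1{100}\le H_r(x,y)\le|y| .
$$
Moreover, $\EE V^j\le C_j\beta^j$ for every $j$.

\smallskip\noindent
The upper bound holds because $V\ge0$. By \eqref{E:eucl}, $V\le1$ on the ball $\frac12w_0+\frac1{2n}B\subset B$. By Jensen's inequality, this ball contributes at least $e^{-1}(2n)^{-d}e^{\beta\ip{y}{w_0}/2}$ to the integral, which gives the lower bound. Taking $w_0=0$, we get $\EE e^V\le e^{\beta|y|-\beta H_r}\le e^{3\beta}$. So the event $V>3\beta+t$ has probability at most $e^{-t}$, and the moment bounds follow.

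\medskip
\noindent\textbf{\em Claim 2.} For $j\ge1$,
$$
|\partial_v^j\EE w|+|\partial_v^jH_r|\le C_j\bigl(N_x(v)\log^2n\bigr)^j .
$$
Moreover, $\|r\,\EE w\|_x\le C$ and $\|r\,\partial_v^2\EE w\|_x\le CN_x(v)^2\log^5n$.

\smallskip\noindent
Termwise differentiation gives $|\partial_v^jV|\le C_j(pN_x(v))^jV$. For a smooth function $\phi(x,w)$ we have
$$
\partial_v\EE\phi=\EE\,\partial_v\phi-\EE(\phi\,\partial_vV)+(\EE\phi)(\EE\,\partial_vV).
$$
By induction, $\partial_v^j\EE w$ is a signed sum of at most $C_j$ products of means. Each product contains $w$ once, and contains derivatives of $V$ of total order $j$. By Claim~1, its Euclidean norm is at most $C_j(p\beta N_x(v))^j$. The same argument applies to $\partial_vH_r=-\beta^{-1}\EE\,\partial_vV$. Since $p,\beta\le C\log n$, this proves the first assertion.

Next, $\|rw\|_x=V^{1/(2p)}$, so $\|r\,\EE w\|_x\le(\EE V)^{1/(2p)}\le C$. For the last assertion, take $j=2$ in the expansion above and use $\|rw\|_x\le1+V$. This costs one more factor $C\beta$.

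\medskip
\noindent\emph{Definition of the fields.}
Fix a $\frac1{10}$-net $\mathcal N\subset\Sph$ with at most $30^d$ points, and put $I=\mathcal R\times\mathcal N$. For $m=(r,\nu)$, let $u_m(x)$ be the average of $r\nabla_yH_r(x,y)$ over $y\in\nu+\frac1{10}B$. As in the formula for the Steiner point, the divergence theorem gives
$$
u_m(x)=10dr\int_\Sph H_r\bigl(x,\nu+\tfrac{\theta}{10}\bigr)\,\theta\,d\theta .
$$
Define
$$
\psi_0(x)=-\sum_{(r,\nu)\in I}10dr\int_\Sph H_r\bigl(x,\nu+\tfrac{\theta}{10}\bigr)\,d\theta,\qquad\psi=\psi_0+\frac{\Phi}{\log n}.
$$
We have $|u_m|\le r$, $\|u_m\|_x\le C$, $|H_r|\le2$ and $\sum_Ir\le C$. Together with Lemma~\ref{L:barrier}, this gives (a). Since $N_x(v)\le n^{1/2}|v|$, property (c) follows from Claim~2 and Lemma~\ref{L:barrier} by polarization.

Because $\partial_v^2H_r\le0$, the two formulas above yield
$$
\sum_m|\partial_v^2u_m|\le\partial_v^2\psi_0 .
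$$
By Claim~2 and Lemma~\ref{L:barrier},
$$
n^{-1/16}\sum_m\|\partial_v^2u_m\|_x\le Cn^{-1/16}(\log n)^6\,\partial_v^2\Phi\le\frac{\partial_v^2\Phi}{\log n}.
$$
The sum of these two inequalities is (b).

\medskip
\noindent\textbf{\em Claim 3.} For all $\eta,u\in\R^d$, we have $\ip{\eta}{u}\le C\|u\|_x\max_m|\ip{\eta}{u_m(x)}|$.

\smallskip\noindent
Let $U$ be the unit ball of $\|\cdot\|_x$, and choose an ellipsoid with $\mathcal E\subset U\subset\sqrt d\,\mathcal E$. By \eqref{E:eucl}, its semi-axes satisfy $C\ge a_1\ge\dots\ge a_d\ge1/n$. We select $b_1,\dots,b_d$ among the vectors $u_m(x)$ inductively.

Given $b_1,\dots,b_{j-1}$, take a unit vector $w_j$ orthogonal to them in the span of the first $j$ axes of $\mathcal E$. Let $r$ be the largest element of $\mathcal R$ not exceeding $a_j$. Then $r\ge ca_j$ and $rw_j\in U$. Choose $\nu\in\mathcal N$ within $\frac1{10}$ of $w_j$, and put $b_j=u_{(r,\nu)}(x)$. For $y\in\nu+\frac1{10}B$ we have $|y-w_j|\le\frac15$. Convexity in $y$ and Claim~1 give
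\begin{align*}
\ip{w_j}{\nabla_yH_r}&\ge\ip{y}{\nabla_yH_r}-\tfrac15\ge H_r(x,y)-H_r(x,0)-\tfrac15\\
&\ge\tfrac25-\tfrac1{100}-\tfrac15>\tfrac16 .
\end{align*}
Hence $\ip{w_j}{b_j}\ge ca_j$, so $b_j$ is at distance at least $ca_j$ from the span of its predecessors.

It follows that $|\det(b_1,\dots,b_d)|\ge c\,a_1\cdots a_d$. On the other hand $b_j\in CU$, and the determinant of any $d$ vectors in $CU$ is at most $Ca_1\cdots a_d$ in absolute value. By Cramer's rule, the coordinates of any $u\in U$ in the basis $(b_j)$ are bounded by $C$. This proves Claim~3.

\medskip
Let $\eta$ be as in (d). By Claim~3, \eqref{E:norm} and the separation theorem, $\eta$ lies in $Cn$ times the convex hull of the vectors $\pm\xi/\sqrt{s_\xi(x)}$, $\xi\in\Xi$. Carath\'eodory's theorem now gives (d).
\end{proof}

\section{Approximation by convex polynomials}

We need one lemma in a single variable. It expresses the finer resolution of polynomials near an endpoint.

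\begin{lemma}\label{L:wave}
Let $n$ be large, $n^{-1/2}\le\tau\le6d$ and $|\lambda|\sqrt\tau\le C_0n$, where $C_0$ depends only on $d$. Then there is a complex polynomial $Q$ of degree at most $Cn$ such that $|Q|\le2$ on $[0,6d]$ and $Q(s)-e^{\ii\lambda s}$ is negligible, uniformly for $s\in[0,\tau]$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $s=6d\sin^2\theta$. Then $\chi(s/\tau)e^{\ii\lambda s}$ is an even, $\pi$-periodic function of $\theta$. On its support, $|s^{(j)}|\le C_j\tau^{1-j/2}$ for $j\ge1$. Hence the $j$-th derivative of $\chi(s/\tau)$ in $\theta$ is bounded by $C_j\tau^{-j/2}$.

For a suitable $C'=C'(d)$ and all integers $|k|\ge C'n$, the phase $\phi=\lambda s-2k\theta$ satisfies $|\phi'|\ge|k|$ and $|\phi^{(j+1)}|\le C_j|k|\tau^{-j/2}$ on that support. Integrating by parts $j$ times, we find that the Fourier coefficient of $e^{2\ii k\theta}$ is at most $C_j(|k|\sqrt\tau)^{-j}$ in absolute value. As $\sqrt\tau\ge n^{-1/4}$, the tail $|k|\ge C'n$ of the Fourier series is negligible. The remaining partial sum is a polynomial in $\cos2\theta=1-s/(3d)$.
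\end{proof}

\begin{theorem}\label{T:main}
Let $K\subset\R^d$ be a convex body and $f\colon K\to\R$ a continuous convex function. For every $n\ge1$ there is a polynomial $P_n$ of total degree at most $n$, convex on $\R^d$, such that
$$
\max_K|f-P_n|\le C\,\omega_2\Bigl(f,\frac{\diam K}{n}\Bigr),
$$
where $C$ depends only on $d$.
\end{theorem}

\begin{proof}
The body $K$ is the image of a body satisfying \eqref{E:John} under an affine map whose linear part has norm at most $\diam K$. It therefore suffices to assume \eqref{E:John} and to prove the bound $C\omega_2(f,1/n)$.

If this modulus vanishes, then $f$ is affine. For bounded $n$, a supporting affine function at $0$ is good enough, by \eqref{E:flat} and homogeneity. Since $\omega_2(f,\lambda t)\le(1+\lambda)^2\omega_2(f,t)$, we may also allow the degree to be $Cn$. Thus we assume that
$$
n\text{ is large},\qquad f\ge f(0)=0,\qquad\omega_2(f,1/n)\le1,
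$$
and we look for a polynomial of degree at most $Cn$, convex on $\R^d$, that is within $C$ of $f$ on $K$.

Take $F$ from Proposition~\ref{P:ext}, and $u_m,\psi$ from Proposition~\ref{P:fields}. Fix a real even $\rho\in C_c^\infty(-\frac12,\frac12)$ with $\int\rho^2=1$. Then $\kappa=\rho*\rho\in C_c^\infty(-1,1)$ is the characteristic function of a symmetric random variable with finite moments of all orders. Let $\zeta_m$ $(m\in I)$ be independent copies of this variable, and define
$$
Z(x)=\sum_m\zeta_mu_m(x),\qquad g(x)=\E\,F\bigl(x+Z(x)/n\bigr).
$$
By Minkowski's inequality and Proposition~\ref{P:fields}(a),
\begin{equation}\label{E:moments}
\E\,M_x(Z(x))^j\le C_j\qquad(x\in\Omega,\ j\in\N).
\end{equation}

\medskip
\noindent\textbf{\em Claim 1.} For a suitable $A=A(d)$, the function $G=g+A\psi$ is convex on $K_2$, and $|G-F|\le C$ there.

\smallskip\noindent
Fix $x\in K_2$, take $\ell$ from Proposition~\ref{P:ext}(b), and put $\phi(w)=(F-\ell)(x+w/n)$. This function is nonnegative, convex and $Cn^2$-Lipschitz. We have
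$$
\phi(w)\le C(1+M_x(w))^{33}\qquad(w\in\R^d).
$$
Indeed, if $M_x(w)\le n^{1/16}$ then $\|w\|_x\le n^{1/8}$, and Lemma~\ref{L:collar} gives $\phi(w)\le C(1+|w|)^2$. Otherwise $n^2\le M_x(w)^{32}$, and the Lipschitz bound suffices.

By Jensen's inequality and \eqref{E:moments}, it follows that $0\le g(x)-F(x)\le\E\,\phi(Z(x))\le C$. Convexity and nonnegativity of $\phi$ give $|\ip{\nabla\phi(w)}{w'}|\le\max_\pm\phi(w\pm w')$. Applying this with $M_x(w')=1$ and rescaling, we obtain
$$
|\ip{\nabla\phi(w)}{w'}|\le C(1+M_x(w))^{33}M_x(w')\qquad(w,w'\in\R^d).
$$
Since $\nabla F$ and $D^2F$ are bounded, we may differentiate $g$ twice under the expectation. The term containing $D^2F$ is nonnegative, so
\begin{align*}
\partial_v^2g(x)&\ge\frac1n\sum_m\E\,\zeta_m\ip{\nabla F(x+Z(x)/n)}{\partial_v^2u_m(x)}\\
&=\sum_m\E\,\zeta_m\ip{\nabla\phi(Z(x))}{\partial_v^2u_m(x)}\\
&\ge-C\sum_mM_x(\partial_v^2u_m(x))\ \ge\ -C\,\partial_v^2\psi(x).
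\end{align*}
The equality uses $\E\,\zeta_m=0$. The last line uses \eqref{E:moments}, the Cauchy--Schwarz inequality and Proposition~\ref{P:fields}(b). As $|\psi|\le C$, Claim~1 follows.

\medskip
\noindent\textbf{\em Claim 2.} There is a real polynomial $P$ of degree at most $N$, where $n\le N\le Cn$, such that $\max_{K_2}|G-P|$ is negligible.

\smallskip\noindent
Let $F_0$ be the product of $F$ with a fixed smooth compactly supported function that equals $1$ on $(d+2)B$. For $x\in K_2$, the functions $F$ and $F_0$ can differ at $x+Z(x)/n$ only if $|Z(x)|\ge n$. By \eqref{E:moments} and Proposition~\ref{P:ext}(a), $g$ differs negligibly on $K_2$ from
$$
\E\,F_0\bigl(x+Z(x)/n\bigr)=\frac1{(2\pi)^d}\int_{\R^d}\widehat{F_0}(\eta)\,a_\eta(x)\,e^{\ii\ip{\eta}{x}}\,d\eta,
$$
where
$$
a_\eta(x)=\prod_m\kappa\bigl(\ip{\eta}{u_m(x)}/n\bigr).
$$
Here $|\widehat{F_0}|\le Cn^3$. By Proposition~\ref{P:fields}(d), $a_\eta$ vanishes on $\Omega$ unless $|\eta|\le Cn^{5/4}$. Using $|\kappa|\le1$, $\#I\le C\log n$ and Proposition~\ref{P:fields}(c), we get
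$$
|\partial^\alpha a_\eta|\le C_\alpha(n^{3/4}\log^3n)^{|\alpha|}\le C_\alpha n^{4|\alpha|/5}\quad\text{on }\Omega.
$$

Take a standard smooth partition of unity $(\chi_l)$ on $K_2$ with at most $Cn^{d/2}$ members, such that $|\partial^\alpha\chi_l|\le C_\alpha n^{|\alpha|/2}$, and the supports have diameter at most $\delta/2$ and lie in $\operatorname{int}\Omega$. The uniform distance on $K_2$ to the complex polynomials of degree at most $N$ is a seminorm, and powers of $n$ do not affect negligibility. So it is enough to approximate each of the functions
$$
\chi_l\psi\qquad\text{and}\qquad\chi_la_\eta\,e^{\ii\ip{\eta}{\cdot}}
$$
with a uniformly negligible error, and then to take real parts.

For $\chi_l\psi$ this follows from Fact~\ref{F:poly}(a). The same fact provides a polynomial $R$ of degree at most $n$ that differs negligibly from $\chi_la_\eta$ on $K_2$. We may suppose that $\chi_l(x')a_\eta(x')\ne0$ for some $x'$. Then Proposition~\ref{P:fields}(d) applies at $x'$ and gives
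$$
e^{\ii\ip{\eta}{x}}=\gamma\prod_{j=0}^de^{-\ii\lambda_js_{\xi_j}(x)},\qquad|\gamma|=1,\quad|\lambda_j|\sqrt{\tau_j}\le Cn,
$$
where $\tau_j=2s_{\xi_j}(x')\in[\delta,6d]$. On the support of $\chi_l$ we have $0\le s_{\xi_j}\le\tau_j$. Let $Q_j$ be given by Lemma~\ref{L:wave} for $-\lambda_j$ and $\tau_j$, and consider the polynomial
$$
\gamma\,R(x)\prod_{j=0}^dQ_j(s_{\xi_j}(x)).
$$
Its degree is at most $Cn$. On the support of $\chi_l$, every factor is negligibly close to the function it replaces. On the rest of $K_2$, the factor $R$ is negligible and the others are bounded. This proves Claim~2.

\medskip
\noindent\textbf{\em Claim 3.} For unit vectors $v$, we have $\partial_v^2P\ge-1$ on $K_1$.

\smallskip\noindent
On $K_2$ we have $|P|\le Cn^3$. By Fact~\ref{F:poly}(b), the second and third derivatives of $P$ are bounded there by $Cn^7$ and $Cn^9$. For $x\in K_1$ and $t=n^{-10}$, Claims~1 and~2 give
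$$
\partial_v^2P(x)\ge\frac{P(x+tv)-2P(x)+P(x-tv)}{t^2}-\frac Cn\ge-4n^{20}\max_{K_2}|G-P|-\frac Cn\ge-1.
$$

\medskip
\noindent\emph{Convexity on $\R^d$, and completion of the proof.}
Let $\Theta$ be the polynomial with $\Theta''=T_{2dN}^2$ and $\Theta(0)=\Theta'(0)=0$. Put
$$
L_\xi(x)=1+2\,\frac{\ip{\xi}{x}-h_K(\xi)}{h_K(\xi)+h_K(-\xi)},\qquad W(x)=\int_\Sph\Theta(L_\xi(x))\,d\xi .
$$
Then $W$ is a polynomial of degree at most $Cn$, convex on $\R^d$. Since $L_\xi(K)=[-1,1]$, we have $|W|\le1$ on $K$.

Let $s=\dist(x,K)\ge n^{-3/2}$ and $|v|=1$. Because $B\subset K$, the segment from $0$ to $x/(1+s)$ lies in $K$. Fact~\ref{F:poly}(c), applied along this segment, gives
$$
|\partial_v^2P(x)|\le Cn^7\,T_N(1+2s).
$$
Let $x_0$ be the point of $K$ nearest to $x$, and put $\xi_0=(x-x_0)/s$. On the spherical cap $|\xi-\xi_0|\le n^{-2}$,
$$
\ip{\xi}{x}-h_K(\xi)\ge s-n^{-2}(s+2d)\ge s/2 .
$$
Hence $L_\xi(x)\ge1+s/(2d)$ and $T_{2dN}(L_\xi(x))\ge T_N(1+2s)$ on this cap. The integral of $\ip{\xi}{v}^2$ over the cap is at least $cn^{-2d-2}$. Therefore
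$$
\partial_v^2W(x)\ge c\,n^{-2d-2}\,T_N(1+2s)^2 .
$$
Since $T_N(1+2s)\ge\frac12\exp(n^{1/4})$, we conclude that $\partial_v^2(P+W)\ge0$ outside $K_1$.

Together with Claim~3, this shows that $P(x)+W(x)+\frac12|x|^2$ is convex on $\R^d$. By Proposition~\ref{P:ext}(a) and Claims~1 and~2, it is within $C$ of $f$ on $K$.
\end{proof}

\begin{corollary}\label{C:rate}
If $f$ is convex and of class $C^{1,\omega}$ on a convex body $K$, then
$$
E_n^{\rm c}(f)\le C\,[f]_\omega\,\frac{\diam K}{n}\,\omega\Bigl(\frac{\diam K}{n}\Bigr).
$$
In particular, $E_n^{\rm c}(f)=O(n^{-1-\alpha})$ if $\nabla f$ is $\alpha$-H\"older, $0<\alpha\le1$.
\end{corollary}

\begin{proof}
Use $\omega_2(f,t)\le[f]_\omega\,t\,\omega(t)$.
\end{proof}

The order $n^{-1-\alpha}$ cannot be improved even without the convexity constraint, as the classical example $(x_1)_+^{1+\alpha}$ on $B$ shows (see \cite{Timan}).

\section{Characterizations of extendability}

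Sections~3 and~4 together solve the extension problem for the classes $C^{1,\omega}$. The answer does not depend on the shape of the body.

\begin{theorem}[Smooth convex extensions]\label{T:char}
Let $K\subset\R^d$, $d\ge2$, be a convex body, and let $\omega,\sigma$ be moduli. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item Every convex function of class $C^{1,\omega}$ on $K$ has a convex extension to $\R^d$ that is of class $C^{1,\sigma}$ on every ball.
\item Every convex function of class $C^{1,\omega}$ on $K$ has a convex extension of class $C^{1,\sigma}$ to some convex neighborhood of $K$.
\item $\omega^\#(t)=O(\sigma(t))$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{T:neg}. After an affine change of variables, Theorem~\ref{T:pos} shows that (iii) implies (i).
\end{proof}

\begin{corollary}[Size of the loss]\label{C:loss}
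\
\begin{enumerate}[(a)]
\item For $\omega(t)=t^\alpha$, $0<\alpha\le1$, the conditions of Theorem~\ref{T:char} hold if and only if $t^\alpha\log(1/t)=O(\sigma(t))$ as $t\to0$. In particular, every convex body carries a convex function with Lipschitz gradient that has no convex extension to $\R^d$ with Lipschitz gradient, whatever the constant.
\item They hold with $\sigma=\omega$ if and only if $\omega(\sqrt t)=O(\omega(t))$ as $t\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) For $0<t<1$ and $\mu=\alpha\log(1/t)$ we have $\omega^\#(t)=t^\alpha\inf_kke^{\mu/k}$. The infimum is at least $1+\mu$. Taking $k=\lceil\mu\rceil$ shows that it is at most $e(1+\mu)$.

(b) Sufficiency follows from \eqref{E:between}. Conversely, suppose that $\omega^\#(t)<M\omega(t)$ for small $t$, where $M\ge2$. For each such $t$ there is $k$ with $k\,\omega(t^{1-1/k})<M\omega(t)$. Necessarily $k<M$, and so $\omega(t^{1-1/M})\le M\omega(t)$. Choose $j$ with $(1-1/M)^j\le\frac12$. Iterating $j$ times gives $\omega(\sqrt t)\le M^j\omega(t)$ for all sufficiently small $t$.
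\end{proof}

For instance, nothing is lost when $\omega(t)=1/\log(1/t)$ near $0$. Every H\"older class loses a logarithm under convex extension, although by Corollary~\ref{C:rate} it loses nothing under convex polynomial approximation.

\begin{thebibliography}{99}

\bibitem{ALM} D.~Azagra, E.~Le Gruyer and C.~Mudarra,
\emph{Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces},
J. Funct. Anal. \textbf{274} (2018), 3003--3032.

\bibitem{DP} F.~Dai and A.~Prymak,
\emph{Optimal polynomial meshes exist on any multivariate convex domain},
Found. Comput. Math. \textbf{24} (2024), 989--1018.

\bibitem{DV} C.A.~De Bernardi and L.~Vesel\'y,
\emph{Extendability of quasiconvex functions in finite-dimensional normed spaces},
preprint (2026), arXiv:2603.05206.

\bibitem{KGT} E.~de Klerk, F.~Glineur and A.B.~Taylor,
\emph{Worst-case convergence analysis of inexact gradient and Newton methods through semidefinite programming performance estimation},
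SIAM J. Optim. \textbf{30} (2020), 2053--2082.

\bibitem{Drori} Y.~Drori,
\emph{On the properties of convex functions over open sets},
arXiv:1812.02419.

\bibitem{Dub} M.~Dubiner,
\emph{The theory of multi-dimensional polynomial approximation},
J. Anal. Math. \textbf{67} (1995), 39--116.

\bibitem{Gal} S.G.~Gal,
\emph{Shape-Preserving Approximation by Real and Complex Polynomials},
Birkh\"auser, Boston, 2008.

\bibitem{HLY} Y.~Hu, D.~Leviatan and X.M.~Yu,
\emph{Convex polynomial and spline approximation in $C[-1,1]$},
Constr. Approx. \textbf{10} (1994), 31--64.

\bibitem{Kop} K.A.~Kopotun,
\emph{Pointwise and uniform estimates for convex approximation of functions by algebraic polynomials},
Constr. Approx. \textbf{10} (1994), 153--178.

\bibitem{KLPS} K.A.~Kopotun, D.~Leviatan, A.~Prymak and I.A.~Shevchuk,
\emph{Uniform and pointwise shape preserving approximation by algebraic polynomials},
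Surv. Approx. Theory \textbf{6} (2011), 24--74.

\bibitem{NN} Yu.~Nesterov and A.~Nemirovskii,
\emph{Interior-Point Polynomial Algorithms in Convex Programming},
SIAM, Philadelphia, 1994.

\bibitem{Pre} A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Schn} R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Sh1} A.S.~Shvedov,
\emph{Orders of coapproximation of functions by algebraic polynomials},
Mat. Zametki \textbf{29} (1981), 117--130.

\bibitem{Sh2} A.S.~Shvedov,
\emph{Coconvex approximation of functions of several variables by polynomials},
Mat. Sb. \textbf{115(157)} (1981), 577--589.

\bibitem{Timan} A.F.~Timan,
\emph{Theory of Approximation of Functions of a Real Variable},
Pergamon Press, Oxford, 1963.

\bibitem{VZ} L.~Vesel\'y and L.~Zaj\'\i\v cek,
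\emph{Delta-convex mappings between Banach spaces and applications},
Dissertationes Math. \textbf{289} (1989).

\bibitem{Wil} D.R.~Wilhelmsen,
\emph{A Markov inequality in several dimensions},
J. Approx. Theory \textbf{11} (1974), 216--220.

\end{thebibliography}

\end{document}
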